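\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\p{\partial}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\la{\lambda}
\def\Id{\on{Id}}
\def\Diff{\on{Diff}}

\title[A census of the zoo]{A census of the zoo of diffeomorphism groups on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\B$ be the algebra of smooth functions on $\R^n$ with all derivatives bounded, and let
$\Diff_\B(\R^n)$ be the corresponding diffeomorphism group. We determine all its regular normal
Lie subgroups, up to connected components. Those modelled on Fr\'echet spaces correspond to the
translation invariant Fr\'echet ideals of $\ell^\infty(\Z^n)$. Every closed normal subgroup is among
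them. We also show that every convenient ideal of $\B$ defines a regular Lie group.
\end{abstract}
\maketitle

\section{Introduction}

Michor and Mumford \cite{MM13} proved that the diffeomorphisms $\Id+u$ of $\R^n$ with $u$ in
$C^\infty_c$, $\mathcal S$, $H^\infty$, or $\B$ form regular Lie groups which are normal in
$G=\Diff_\B(\R^n)$. Here we replace their four examples by a classification. For a linear subspace
$\A\subseteq\B$ put $\Diff_\A=G\cap(\Id+\A^n)$. We prove the following.
\begin{itemize}
\item $\Diff_\A$ is a regular Lie group for every convenient ideal $\A$ of $\B$, even one which is
not stable under derivatives or translations. For $n\ge2$, an arbitrary linear subspace $\A$ gives a
normal subgroup if and only if it is an ideal stable under composition with $G$; see \ref{ideals}.
\item The connected regular normal Lie subgroups of $G$ are in bijection with an explicit class of
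solid sequence spaces on $\Z^n\times\mathbb N$; see \ref{main}, our main theorem. No assumption is
made on the form of the subgroup or on its convenient model space.
\item Those modelled on Fr\'echet spaces are in bijection with the translation invariant Fr\'echet
ideals $\la$ of $\ell^\infty(\Z^n)$. The group consists of the $\Id+u$ for which the $C^k$-norms of
$u$ on the lattice cubes form a sequence in $\la$ for each $k$, up to components; see \ref{frechet}.
\item Every normal subgroup of $G$ lies between two explicit groups attached to a translation
invariant ideal of subsets of $\Z^n$. Every closed one is a regular Lie group from our list, and
there are $2^{2^{\aleph_0}}$ closed ones; see \ref{sandwich} and \ref{count}.
\end{itemize}
As usual, the notion of a normal Lie subgroup includes smoothness of the conjugation action. This
cannot be omitted from \ref{main}. Also, for $n\ge2$ not every abstract normal subgroup comes from a
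function space; see \ref{limits}. For normal subgroups which are neither closed nor regular normal
Lie subgroups, we do not give a full classification.

The closest earlier results give sufficient conditions. Walter \cite{Walter12} treats weighted
supremum norms, also on Banach spaces. Kriegl, Michor, and Rainer \cite{KMR15} treat $W^{\infty,p}$
and ultradifferentiable classes. Theorem \ref{ideals} covers $W^{\infty,p}$ and Walter's spaces on
$\R^n$; the ultradifferentiable classes are not ideals of $\B$ and are not discussed here.
Some further normal subgroups for $n=1$ appear in \cite{BBM14}. For the normal subgroups of the full
diffeomorphism group of $\R^n$ see \cite{Schweitzer11}.

The form of our answer is modelled on Calkin's description of operator ideals \cite{Calkin41}, and
Section \ref{abstract} resembles the ideal theory of uniform Roe algebras \cite{CW04}. The function
spaces in \ref{frechet} are of Wiener amalgam type \cite{Fei83}, and Gabor expansions of similar
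spaces are studied in \cite{DN21}. Other borrowed arguments are credited where they occur.

\section{Some facts from convenient calculus}

\subsection{Convenient vector spaces and regular Lie groups}\label{conv}
Our reference is \cite{KM97}. We identify convenient structures with the same bounded sets, and we
use the topology generated by all bounded seminorms. Besides the exponential law and the smoothness
of bounded multilinear mappings we need these facts.
\begin{enumerate}
\item A locally convex space is convenient if and only if $\sum t_kx_k$ converges for every bounded
sequence $(x_k)$ and every $(t_k)\in\ell^1$. A metrizable convenient space is a Fr\'echet space.
\item A curve in $L(E,F)$ is smooth if its evaluation at each point of $E$ is smooth
\cite[5.18]{KM97}.
\item A smooth mapping $\R^d\times E\to F$ which is linear in $E$ is bounded on products of compact
sets with bounded sets. So are its derivatives in the first variable.
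\end{enumerate}
A Lie group is \emph{regular} if every smooth curve $X$ in its Lie algebra is the right logarithmic
derivative of a smooth curve $\on{Evol}(X)$ starting at $e$, and $X\mapsto\on{Evol}(X)(1)$ is smooth.
Then $(t,X)\mapsto\on{Evol}(X)(t)$ is smooth. A smooth curve starting at $e$ is determined by its
logarithmic derivative, so smooth homomorphisms commute with $\on{Evol}$; see
\cite[Section 38]{KM97}. The index $0$ denotes identity components, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{The group $G$}\label{G}
We take from \cite{MM13} that
$$G=\{\Id+u: u\in\B^n,\ \inf\det(\mathbb I+du)>0\}$$
is open in $\Id+\B^n$ and is a regular Fr\'echet Lie group of diffeomorphisms. We also use that the
smooth curves in $\B$ are the smooth functions of $(t,x)$ whose derivatives are all bounded in $x$,
locally uniformly in $t$. By the chain rule, $(a,v)\mapsto a\circ(\Id+v)$ is thus smooth
$\B\times\B^n\to\B$. Hence the mapping $D$ in the mean value formula
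\begin{equation}
a\circ(\Id+v)=a+D(a,v)\,v,\qquad D(a,v)=\int_0^1da\circ(\Id+sv)\,ds,\tag{M}
\end{equation}
is smooth $\B\times\B^n\to\B^n$. We apply it componentwise to vector valued $a$. In \cite{MM13} such a
formula is used to prove normality; it turns out to give the Lie group structure as well.

\section{Groups defined by ideals}

\subsection{Convenient ideals}
A \emph{convenient ideal} is an ideal $\A\subseteq\B$ with a convenient structure for which the
inclusion $\A\to\B$ and the multiplication $\B\times\A\to\A$ are bounded. An ideal which is a
Fr\'echet space continuously included in $\B$ is a convenient ideal, by the closed graph and
Banach--Steinhaus theorems.

\begin{thm}\label{ideals}
Let $\A\subseteq\B$ be a linear subspace.
\begin{enumerate}
\item If $\A$ is a convenient ideal, then $\Diff_\A$ is a regular Lie group modelled on $\A^n$, with
smooth inclusion in $G$.
\item If $\A$ is an ideal, then $\Diff_\A$ is a normal subgroup of $G$ if and only if
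$\A\circ G\subseteq\A$.
\item If $n\ge2$ and $\Diff_\A$ is a normal subgroup of $G$, then $\A$ is an ideal.
\end{enumerate}
In particular, for $n\ge2$ and a Fr\'echet space $\A$ continuously included in $\B$, normality of
$\Diff_\A$ already implies that it is a regular Lie group.
\end{thm}

\begin{proof}
(1) The set $\Diff_\A$ is $c^\infty$-open in $\Id+\A^n$. Let $\Id+u,\Id+v\in\Diff_\A$, and write
$(\Id+u)^{-1}=\Id+w$, where $w\in\B^n$ depends smoothly on $u$. By (M),
$$(\Id+u)\circ(\Id+v)=\Id+u+v+D(u,v)v,\qquad w=-u-D(w,u)u.$$
The matrices $D(u,v)$ and $D(w,u)$ are smooth functions with values in $\B^{n\times n}$. So
$\Diff_\A$ is a Lie group. For an ideal without topology the same formulas show that it is a group.

Let $X\in C^\infty(\R,\A^n)$, and let $g=\on{Evol}(X)$ in $G$. Differentiating
$g(t)^{-1}\circ g(t)=\Id$ in $t$ gives
$$g(t)^{-1}=\Id-\int_0^t d\big(g(s)^{-1}\big)\,X(s)\,ds.$$
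The matrix $d(g(s)^{-1})\in\B^{n\times n}$ is smooth in $(s,X)$, so the integral is smooth in $(t,X)$
with values in $\A^n$. Inverting in $\Diff_\A$, we see that $(t,X)\mapsto g(t)$ is smooth into
$\Diff_\A$. This proves regularity.

(2) For $g\in G$, formula (M) gives
\begin{equation}
g\circ(\Id+v)\circ g^{-1}=\Id+(Mv)\circ g^{-1},\qquad M=\mathbb I+D(g-\Id,v).\tag{C}
\end{equation}
So the condition is sufficient. Conversely, take $v=tue_1$ with $u\in\A$ and $t\neq0$ small. Then $M$
is uniformly close to $dg$, hence invertible in $\B^{n\times n}$. Multiplying
$(Mv)\circ g^{-1}\in\A^n$ by $M^{-1}\circ g^{-1}$ gives $u\circ g^{-1}\in\A$.

(3) Let $u\in\A$ and $f=\Id+tue_1$, with $t\ne0$ small. For $g=\Id+be_2\in G$ we have
$$gfg^{-1}=\Id+\big(tu\,e_1+(b\circ f-b)\,e_2\big)\circ g^{-1}.$$
The first component shows that $\A$ is stable under the group of all $g\in G$ which change only $x_2$.
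The second then shows that $b\circ f-b\in\A$ for small $b$, and by linearity for all $b\in\B$.

Let $\gamma$ be a smooth $1$-periodic function with $\gamma'=1$ near $[0,\frac14]$ and $\gamma'=0$
near $[\frac12,\frac34]$. Put $u_1=t^{-1}(\gamma(x_1+tu)-\gamma(x_1))\in\A$ and $u_2=u-u_1$. For small
$t$, each $u_i$ vanishes whenever $x_1$ lies in a certain interval modulo $\Z$. Hence there is a
smooth periodic $\gamma_i$ with $\gamma_i'(x_1)=1$ on a uniform neighbourhood of the support of $u_i$.
For $\beta\in\B(\R)$, $b=\beta(x_2)\gamma_i(x_1)$, and $f=\Id+su_ie_1$ with $s$ small, we get
$b\circ f-b=s\beta(x_2)u_i$. Therefore $\beta(x_2)u\in\A$.

The algebra $\{a\in\B:a\A\subseteq\A\}$ thus contains $\sin x_2$ and $\cos x_2$. It is stable under
composition with $\Id+be_2\in G$. So for small $b$ it contains $\sin(x_2+b)$ and $\cos(x_2+b)$, and
hence $\sin b$. Every small element of $\B$ has this form, so this algebra is $\B$.
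\end{proof}

\section{Model spaces for normal Lie subgroups}

\subsection{Profiles}\label{profiles}
Let $\mathbb N=\{0,1,\dots\}$, use the maximum norm on $\Z^n$, and put $Q_z=z+[-1,1]^n$. Fix an even
function $0\le\varphi\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\Z^n}\varphi(x-z)=1$. Fix a real
$\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $Q_0$. For $z,m\in\Z^n$ and $u\in\B\otimes\mathbb C$ put
$$\psi_{z,m}(x)=\chi(x-z)e^{im\cdot(x-z)},\qquad
\hat u(z,m)=(2\pi)^{-n}\int\varphi(y)u(z+y)e^{-im\cdot y}\,dy.$$
Expanding $\varphi\,u(z+\cdot)$ in a Fourier series gives $u=\sum\hat u(z,m)\psi_{z,m}$.
Let $j(m)=\lfloor\log_2(1+|m|)\rfloor$. The \emph{profile} of $u$ is
$$Pu(z,j)=\max_{j(m)=j}|\hat u(z,m)|,\qquad(z,j)\in\Z^n\times\mathbb N.$$
It is sublinear, and $P(\bar u)=Pu$. For $a:\Z^n\times\mathbb N\to\R$ put
$a^{(k)}(z)=\sup_j2^{kj}|a(z,j)|$. Let $\Sigma$ be the Fr\'echet space of those $a$ for which every
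$a^{(k)}$ is bounded. For $a\in\Sigma$ define
$$T(a)=\Big\{\sum_{z,m}c(z,m)\psi_{z,m}:\ c(z,m)\in\mathbb C,\ |c(z,m)|\le|a(z,j(m))|\Big\}.$$
Then $u\in T(Pu)$ and $T(a+a')\subseteq T(a)+T(a')$. At most $2^{n(j+2)}$ points $m$ satisfy $j(m)=j$.
Integration by parts and termwise differentiation therefore give, for $v\in T(a)$,
\begin{equation}
(Pu)^{(k)}(z)\le C_k\|u\|_{C^k(Q_z)},\qquad
\|v\|_{C^k(Q_z)}\le C_k\sum_{|z'-z|\le2}a^{(k+n+1)}(z').\tag{P}
\end{equation}

\subsection{Profile spaces and invariant ideals}\label{spaces}
Let $\sigma$ be the Fr\'echet space of real sequences $r$ with $2^{kj}r_j$ bounded for every $k$. For
$R\in\mathbb N$ and $0\le r\in\sigma$ define the \emph{spreading operator} $K=K_{R,r}$ on $\Sigma$ by
$$Ka(z,j)=\sum_{|z'-z|\le R}\Big(2^{R(j+1)}\sum_{|l-j|\le R}a(z',l)+r_j\sum_lr_l\,a(z',l)\Big).$$
On nonnegative $a$ it dominates the identity, and any finite positive combination of spreading
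operators is dominated by a single one.

A \emph{profile space} is a convenient vector space $\La$, boundedly included in $\Sigma$, such that:
\begin{enumerate}
\item[$\bullet$] For bounded $\Omega\subseteq\La$, the set of all $a$ with $|a|\le|b|$ for some
$b\in\Omega$ is a bounded subset of $\La$.
\item[$\bullet$] Every spreading operator maps $\La$ boundedly into itself.
\end{enumerate}
We put $\A(\La)=\{u\in\B:Pu\in\La\}$. A subset is bounded if its profiles are bounded in $\La$.

An \emph{invariant ideal} is a convenient ideal $\A$ for which $(g,u)\mapsto u\circ g$ is a smooth
mapping $G_0\times\A\to\A$. We shall see that these are exactly the spaces $\A(\La)$.

\begin{lem}\label{signs}
For every $a\in\Sigma$ there are real functions $v_\nu\in T(a)$, $\nu\in\Z^n/3\Z^n$, with
$|a|\le C\sum_\nu Pv_\nu$. The constant $C$ does not depend on $a$.
\end{lem}

\begin{proof}
We use Bang's choice of signs \cite{Bang51}. Put $m_j=(2^j-1)e_1$, so that $j(m_j)=j$, and
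$$H_{jl}=\int\varphi(y)\cos(m_j\cdot y)\cos(m_l\cdot y)\,dy.$$
This matrix is bounded and symmetric. Its diagonal entries are positive and tend to $\frac12$, so
$H_{jj}\ge c>0$. For each $z$ choose $s_j(z)=\pm a(z,j)$ maximizing $\sum H_{jl}s_js_l$, which is a
continuous function on the compact set of sign choices. Reversing one sign cannot increase it. Hence
$s_j\sum_{l\ne j}H_{jl}s_l\ge0$, and so $|\sum_lH_{jl}s_l|\ge c\,|a(z,j)|$.

Let $v_\nu=\sum_{z\in\nu}\sum_js_j(z)\on{Re}\psi_{z,m_j}\in T(a)$. For $z\in\nu$, only the terms with
this $z$ meet the support of $\varphi(\cdot-z)$. Thus
$\on{Re}\hat v_\nu(z,m_j)=(2\pi)^{-n}\sum_lH_{jl}s_l(z)$.
\end{proof}

\begin{lem}\label{upper}
Fix a multi-index $\alpha$. Let $b$ range over a bounded subset of $\B$, and let $g$ range over a
subset of $G$ on which $g-\Id$ is bounded in $\B^n$ and $\det dg\ge\ep>0$. Then there is one spreading
operator $K$ such that
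$$P\big(b\cdot(\p^\alpha v)\circ g\big)\le K|a|\qquad\text{for all }a\in\Sigma,\ v\in T(a).$$
\end{lem}

\begin{proof}
Put $j=j(m)$ and $l=j(m')$. The coefficient of $b\cdot(\p^\alpha\psi_{z',m'})\circ g$ at $(z,m)$ is
$$\int\omega(y)e^{i\Phi(y)}dy,\qquad\Phi(y)=m'\cdot(g(z+y)-z')-m\cdot y,$$
where $\omega$ is supported in $Q_0$ and $\|\omega\|_{C^k}\le C_k2^{|\alpha|l}$. As $g-\Id$ is bounded,
it vanishes unless $|z-z'|\le R_0$ for some fixed $R_0$.

The matrices $dg$ and $(dg)^{-1}$ are uniformly bounded. So after enlarging $R_0$ we have
$$|\nabla\Phi|=|(dg)^\top m'-m|\ge c\,2^{\max(j,l)}\qquad\text{if }|j-l|>R_0,$$
while each derivative of $\Phi$ of positive order is $O(2^{\max(j,l)})$. In this range repeated
integration by parts shows that the coefficient is $O(2^{-k\max(j,l)})$ for every $k$.

Now sum the absolute values over all $m'$ with $j(m')=l$. For $|j-l|\le R_0$ the sum is at most
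$C2^{(n+|\alpha|)l}$. Otherwise it is at most $\eta_{\max(j,l)}\le(\eta_j\eta_l)^{1/2}$, for some
decreasing $\eta\in\sigma$. Take $r=\eta^{1/2}$ and $R$ large.
\end{proof}

The next lemma is the central step. It moves Fourier coefficients from one frequency to another
without leaving the ideal.

\begin{lem}\label{move}
Let $\A$ be an invariant ideal, $U\subseteq\A$ a bounded set, and $K$ a spreading operator. Then
$\bigcup_{u\in U}T(KPu)$ is a bounded subset of $\A\otimes\mathbb C$.
\end{lem}

\begin{proof}
Lattice translations are bounded on $\A$ and commute with $P$. So it suffices to treat the summand
$z'=z$ of $K=K_{R,r}$. Again write $j=j(m)$ and $l=j(m')$. Put
$$\kappa(m,m')=2^{R(j+1)}\mathbf 1_{|j-l|\le R}+r_jr_l,\qquad
E_{m,m'}(t)u=\sum_zt_z\,\hat u(z,m')\,\psi_{z,m},$$
where $t$ is a complex sequence with $|t_z|\le1$. The functions to be considered have coefficients
with $|c(z,m)|\le\sum_{m'}\kappa(m,m')|\hat u(z,m')|$. So they are of the form
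$$\sum_{m,m'}\kappa(m,m')\,E_{m,m'}(t^{m,m'})u.$$
By \ref{conv}(1) it is enough to prove that, for each $k$, the functions
\begin{equation}
2^{k\max(j,l)}\kappa(m,m')\,E_{m,m'}(t)u\qquad(m,m'\in\Z^n,\ |t|\le1,\ u\in U)\tag{1}
\end{equation}
form a bounded subset of $\A\otimes\mathbb C$.

Choose a closed ball $\mathcal H$ about $0$ in $\R^{n\times n}$ with the following property. Whenever
$m,m'\ne0$ and $|j-l|\le R$, and also $mm'>0$ if $n=1$, some $H\in\mathcal H$ satisfies
$(e^H)^\top m'=m$. This is possible because we may take for $e^H$ a rotation times a scalar from a
compact subset of $(0,\infty)$.

Let the ball $B_\rho$ about $0$ contain $e^{sH}[-2,2]^n$ for all $0\le s\le1$ and $H\in\mathcal H$.
Take $\theta\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$, and an integer $L>4\rho$. Splitting
$t$ into $L^n$ parts, we may assume that it is supported in one class $\nu$ modulo $L\Z^n$. Let
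$g_{H,y}$ be the time one flow of $\sum_{z\in\nu}\theta(x-z)H(x-z)$, followed by the translation by
$y\in\R^n$. Then $(H,y)\mapsto g_{H,y}\in G_0$ is smooth, and
$$g_{H,y}(z+x)=z+e^Hx+y\qquad(z\in\nu,\ x\in[-2,2]^n,\ H\in\mathcal H).$$
Define
$$b_y(x)=\sum_{z}t_z\,\chi(x-z)\,\varphi\big(e^H(x-z)+y\big)\,e^{i(m-(e^H)^\top m')\cdot(x-z)}.$$
For every $H\in\mathcal H$, the substitution $y\mapsto y-e^H(x-z)$ in each summand gives
\begin{equation}
E_{m,m'}(t)u=(2\pi)^{-n}\int e^{-im'\cdot y}\;b_y\cdot(u\circ g_{H,y})\,dy.\tag{2}
\end{equation}
The integrand is smooth in $y$ with values in $\A\otimes\mathbb C$, and it vanishes outside a fixed
ball. On this ball each $y$-derivative of $u\circ g_{H,y}$ is bounded in $\A$, uniformly for
$H\in\mathcal H$ and $u\in U$, by \ref{conv}(3).

First take $H=0$. The $C^q$-norm of $b_y$ is $O(2^{q\max(j,l)})$. So $2^{k\max(j,l)}r_jr_l\,b_y$ is
bounded in $\B\otimes\mathbb C$, and (2) proves (1) for the term $r_jr_l$ of $\kappa$. This choice also
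handles the other term for the finitely many pairs with $|j-l|\le R$ and $m=0$ or $m'=0$.

Now let $|j-l|\le R$ and $m,m'\ne0$. If $n=1$ and $mm'<0$, replace $m'$ by $-m'$. This only changes
the arguments of the $t_z$, since $|\hat u(z,-m')|=|\hat u(z,m')|$ for real $u$. Choose $H$ with
$(e^H)^\top m'=m$. Then the exponential factor in $b_y$ disappears, so each $y$-derivative of $b_y$ is
uniformly bounded in $\B\otimes\mathbb C$. Integrating by parts in (2) shows that
$2^{kl}E_{m,m'}(t)u$ is bounded for every $k$. This proves (1).
\end{proof}

\begin{thm}\label{bijection}
The assignment $\La\mapsto\A(\La)$ is a bijection from profile spaces onto invariant ideals, and the
whole group $G$ acts smoothly on $\A(\La)$. If $\A(\La)$ is a Fr\'echet space, then so is $\La$.
\end{thm}

\begin{proof}
Let $\La$ be a profile space. If $p$ is a bounded seminorm on $\La$, then so is
$a\mapsto\sup_{|b|\le|a|}p(b)$. Hence monotone seminorms $p$ suffice, and the seminorms
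$u\mapsto p(Pu)$ define the bounded sets of $\A=\A(\La)$. By (P) the inclusion $\A\to\B$ is bounded.
The inequality $P(\sum_{k\ge q}t_ku_k)\le\sum_{k\ge q}|t_k|Pu_k$ and \ref{conv}(1) show that $\A$ is
convenient. By \ref{upper} with $a=Pu$, it is a convenient ideal on which each $g\in G$ acts boundedly.

Let $g(t)$ be a smooth curve in $G$ and $u\in\A$. Then $c_k(t)=\p_t^k(u\circ g(t))$ is a finite sum of
terms $b(t)\cdot(\p^\alpha u)\circ g(t)$ with smooth curves $b$ in $\B$. On a compact interval,
\ref{upper} gives $Pc_k(t)\le K_kPu$ for spreading operators $K_k$. Taylor's formula, applied to each
coefficient, yields
$$P\big(c_k(t+h)-c_k(t)-h\,c_{k+1}(t)\big)\le h^2K_{k+2}Pu.$$
So $c_0$ is smooth in $\A$. By \ref{conv}(2), the action of $G$ on $\A$ is smooth.

Conversely, let $\A$ be an invariant ideal. Let $\La(\A)$ consist of the $a\in\Sigma$ for which $T(a)$
is a bounded subset of $\A\otimes\mathbb C$. Give it the seminorms
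$p^\sharp(a)=\sup_{v\in T(a)}p(v)$, where $p$ runs through the bounded seminorms of
$\A\otimes\mathbb C$. They are monotone, and \ref{signs} shows that the inclusion in $\Sigma$ is
bounded. If $(a_k)$ is bounded and $t\in\ell^1$, every element of $T(\sum t_ka_k)$ has the form
$\sum|t_k|v_k$ with $v_k\in T(a_k)$. Applying this also to the tails of the series, we see that
$\La(\A)$ is convenient. With the $v_\nu$ of \ref{signs} we have
$T(Ka)\subseteq C\sum_\nu T(KPv_\nu)$, so $K$ is bounded on $\La(\A)$ by \ref{move}. Thus $\La(\A)$ is
a profile space. If $\A$ is a Fr\'echet space, countably many $p^\sharp$ suffice, and $\La(\A)$ is a
Fr\'echet space too.

It remains to compare the constructions, including their bounded sets. We have
$\A\subseteq\A(\La(\A))$ by \ref{move}, and the reverse inclusion because $u\in T(Pu)$. We have
$\La\subseteq\La(\A(\La))$ by \ref{upper} with $b=1$, $g=\Id$, $\alpha=0$, and the reverse inclusion
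by \ref{signs}. All four inclusions are bounded.
\end{proof}

\section{The regular normal Lie subgroups}

\subsection{Normal Lie subgroups}\label{normal}
A \emph{normal Lie subgroup} of $G$ is a Lie group $N$ with a smooth injective homomorphism onto a
normal subgroup of $G$, such that the conjugation action $G\times N\to N$ is smooth. It need not be
closed or carry the induced topology. We write $\Diff_\La=\Diff_{\A(\La)}$.

\begin{thm}\label{main}
For every profile space $\La$, the group $\Diff_\La$ is a regular normal Lie subgroup of $G$.
Conversely, every regular normal Lie subgroup of $G$ is, as a Lie group, an open subgroup of
$\Diff_\La$ for a unique $\La$. Thus $\La\mapsto(\Diff_\La)_0$ is a bijection from profile spaces onto
connected regular normal Lie subgroups.
\end{thm}

\begin{proof}
The first assertion follows from \ref{ideals}, \ref{bijection}, and formula (C).

Let $N$ be a regular normal Lie subgroup with Lie algebra $\mathfrak n$. The homomorphism
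$\mathfrak n\to\B^n$ is injective: if $X$ is in its kernel, then $\exp(tX)$ maps to $\Id$ for all $t$,
so $X=0$. We view $\mathfrak n$ as a space of vector fields. Differentiating the conjugation action
shows that $G$ acts smoothly on $\mathfrak n$ by pullback, and that the bracket
$\B^n\times\mathfrak n\to\mathfrak n$ is bounded.

For vector fields $X,Y,Z$ and a function $f$, the rule $[fY,X]=f[Y,X]-X(f)Y$ gives
$$[f^2Y,[Z,X]]-2[fY,[fZ,X]]+[Y,[f^2Z,X]]=-2X(f)\big(Y(f)Z+Z(f)Y\big).$$
(Identities of this type are familiar from \cite{Grabowski78,BF16}.) Take $Y=\p_k$ and $Z=b\,\p_i$ with
$b\in\B$, and add the identities for $f=\sin x_k$ and $f=\cos x_k$. The right hand side becomes
$-2(1+\delta_{ik})\,bX^k\p_i$. Hence
$$\B\times\mathfrak n\to\mathfrak n,\qquad(b,X)\mapsto bX^k\p_i,$$
is well defined and bounded for all $i$ and $k$. Therefore $\A=\{u:u\p_1\in\mathfrak n\}$ is a direct
summand of $\mathfrak n$ and a convenient ideal, and $\mathfrak n=\A^n$ as convenient vector spaces.
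Since $(u\circ g)\p_1=dg\cdot g^*(u\p_1)$, the ideal $\A$ is invariant. By \ref{bijection} it equals
$\A(\La)$ for a unique $\La$.

Both $N$ and $\Diff_\A$ are regular. So in both groups the smooth curves starting at $\Id$ are exactly
the evolutions in $G$ of smooth curves in $\A^n$. Hence $N_0=(\Diff_\A)_0$ as Lie groups.

It remains to show $N\subseteq\Diff_\A$. Let $f=\Id+u\in N$, and let $g_t$ be the flow of $b\,\p_1$
with $b\in\B$. The curve $f^{-1}g_tfg_t^{-1}$ is smooth in $N$, so its derivative
$f^*(b\,\p_1)-b\,\p_1$ at $t=0$ lies in $\A^n$. Multiplying by $df$ we get
$$(b\circ f)e_1-b\,\p_1f\in\A^n.$$
Subtract $b$ times the case $b=1$ to obtain $b\circ f-b\in\A$. The choices $b=\sin\ep x_k$ and
$b=\cos\ep x_k$ give $\sin(\ep u^k)\in\A$. For small $\ep>0$ this function is $u^k$ times a unit of
$\B$. So $u\in\A^n$.
\end{proof}

\subsection{Sequence ideals}\label{seq}
A \emph{sequence ideal} is a translation invariant ideal $\la$ of $\ell^\infty(\Z^n)$ which is a
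Fr\'echet space continuously included in $\ell^\infty(\Z^n)$. By the closed graph theorem,
translations and multiplication are continuous, so $\la$ has a basis of monotone seminorms. Define the
Fr\'echet spaces
\begin{align*}
\La_\la&=\{a\in\Sigma:a^{(k)}\in\la\text{ for all }k\},\\
\A_\la&=\{u\in\B:(\|u\|_{C^k(Q_z)})_{z\in\Z^n}\in\la\text{ for all }k\}.
\end{align*}
The sequence $(K_{R,r}a)^{(k)}$ is dominated by a multiple of a finite sum of translates of
$a^{(k+R)}$. So $\La_\la$ is a profile space, and $\A(\La_\la)=\A_\la$ by (P). The choices
$\ell^\infty$, $\ell^2$, $\ell^p$, and the rapidly decreasing sequences give $\B$, $H^\infty$,
$W^{\infty,p}$, and $\mathcal S$, by Sobolev's inequality on cubes.

\begin{cor}\label{frechet}
Every regular normal Lie subgroup of $G$ modelled on a Fr\'echet space is an open subgroup of
$\Diff_{\A_\la}$ for a unique sequence ideal $\la$. Every sequence ideal occurs.
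\end{cor}

\begin{proof}
By \ref{bijection} and \ref{main} we have to show that a Fr\'echet profile space $\La$ equals
$\La_\la$. The only candidate is $\la=\{c:c\otimes\delta_0\in\La\}$, which is a sequence ideal.
Consider the bilinear mappings
$$\sigma\times\la\to\La,\ (r,c)\mapsto c\otimes r,\qquad
\sigma\times\La\to\la,\ (r,a)\mapsto\sum_lr_l\,a(\cdot,l).$$
A bounded subset of $\sigma$ is dominated by one $r'\in\sigma$ with $r'_0\ge1$. Comparison with
$K_{0,r'}$ shows that both mappings are well defined and bounded. As the spaces are Fr\'echet, they are
jointly continuous.

Put $r=\delta_j$. For each continuous seminorm $p$ on $\La$ we get $k$ and a continuous seminorm $q$ on
$\la$ with $p(c\otimes\delta_j)\le2^{kj}q(c)$ for all $j$. So for $a\in\La_\la$ the series
$a=\sum_ja(\cdot,j)\otimes\delta_j$ converges in $\La$.

Likewise, for each $q$ there are $p$ and $k$ with $q(a(\cdot,j))\le2^{kj}p(a)$. Multiplication by
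$2^j$ preserves $\La$, because it is dominated by $K_{1,0}$. Applying the estimate to $2^{k'j}a$ for
all $k'$ shows that $(q(a(\cdot,j)))_j\in\sigma$ for $a\in\La$. Hence $\sum_j2^{kj}|a(\cdot,j)|$
converges in $\la$ for every $k$, and $a\in\La_\la$. The two topologies agree by the closed graph
theorem.
\end{proof}

\subsection{Examples and limitations}\label{limits}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

(1) Beyond Fr\'echet spaces, sequences on $\Z^n$ do not suffice. Let $\mathcal O_C$ be the space of
smooth $u$ for which there is one $k$ such that all $\langle x\rangle^{-k}\p^\alpha u$ are bounded. It
is a complete, hence regular, (LF)-space \cite[Ch.~II, \S4]{Gro55}. The steps of
$e^{-\langle x\rangle}\mathcal O_C$ have the form $\A_\la$, so this space is an invariant ideal by
\ref{conv}(2). Suppose it were defined as in \ref{seq} by some ideal $\la$ of $\ell^\infty$. Then $\la$
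would contain all $e^{-\langle z\rangle}\langle z\rangle^k$, which would force
$\sin|x|^2\in\mathcal O_C$. This is false.

(2) Let $\A=\{u\in\B:\langle x_n\rangle u\text{ is bounded}\}$. By \ref{ideals}, $\Diff_\A$ is a
regular Fr\'echet Lie group and a normal subgroup of $G$. But
$u=\langle x_n\rangle^{-1}\sin(x_n\log\langle x_n\rangle)$ lies in $\A$ and $\p_nu$ does not. So
smoothness of conjugation cannot be dropped from \ref{main}.

(3) Let $n\ge2$, keep $\A$ and $u$ from (2), and put $J(f)=\log\det df$. We have
$$J(fh)=J(f)\circ h+J(h),\qquad J(gfg^{-1})\circ g=J(f)+J(g)\circ f-J(g).$$
By (M), $\{f\in\Diff_\A:J(f)\in\A\}$ is therefore a normal subgroup of $G$. It contains $\Id+ue_1$,
but it contains $\Id+tue_n$ for no small $t\ne0$. So it is not an open subgroup of $\Diff_{\A'}$ for
any convenient ideal $\A'$.

\section{Arbitrary normal subgroups}\label{abstract}

\subsection{Coarse ideals}\label{coarse}
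A \emph{coarse ideal} is a nonempty family $\I$ of subsets of $\Z^n$ which is closed under subsets,
finite unions, and translations. The bounded sequences $c$ with $\{|c|\ge\ep\}\in\I$ for all $\ep>0$
form a closed sequence ideal $\la$. We put $G_\I=\Diff_{\A_\la}$. This is a closed normal subgroup of
$G$ and a regular Lie group in the induced topology. For $f\in G$ let
$$S(f,\ep)=\{z\in\Z^n:\max_{x\in Q_z}|f(x)-x|\ge\ep\}.$$
The interpolation inequality $\|u\|_{C^k(Q_z)}^2\le C_k\|u\|_{C^0(Q_z)}\|u\|_{C^{2k}(Q_z)}$ shows that
$f\in G_\I$ if and only if $S(f,\ep)\in\I$ for all $\ep>0$.

Put $Q_S=\bigcup_{z\in S}Q_z$. Let $G^{\min}_\I\subseteq G_\I$ be the group of endpoints of continuous
paths in $G$ which start at $\Id$ and are supported in $Q_S$ for some $S\in\I$.

\begin{lem}\label{perfect}
Let $\mathcal D$ be the Fr\'echet space of smooth maps $\R^n\to\R^n$ supported in $Q_0$. There are a
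convex open $0$-neighbourhood $\mathcal V\subseteq\mathcal D$ and finitely many smooth mappings
$a_i,b_i:\mathcal V\to\Diff_c(\R^n)_0$ with $\Id+w=\prod_i[a_i(w),b_i(w)]$ for all $w\in\mathcal V$.
\end{lem}

\begin{proof}
For $n\ge2$ this is \cite[Proposition 2]{HRT13}. For $n=1$ we use Mather's conjugation argument
\cite{Mather74}, as in \cite{EM25}; we give it because we need the smooth dependence. All objects below
depend smoothly on small $w$.

After an affine change of coordinate, $h=\Id+w$ is supported in $[0,\frac12]$. It induces
$\bar h\in\Diff(\R/\Z)$. Let $\varrho_s$ denote rotation by $s$. Herman's theorem \cite{Herman73}, in
the form \cite[Theorem 3]{HRT13}, gives a fixed $\gamma$ and a decomposition
$\bar h=\varrho_\mu[a,\varrho_\gamma]$, where $\mu\in\R$ and $a\in\Diff(\R/\Z)$ are smooth in $w$ and
equal $0$ and $\Id$ for $w=0$. Cutting off $a-\Id$, we write $a=c_1c_2$ with $c_1,c_2$ supported in
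fixed proper closed arcs. Put
$$c_3=\varrho_\gamma c_2^{-1}\varrho_\gamma^{-1},\qquad
c_4=\varrho_\gamma c_1^{-1}\varrho_\gamma^{-1},\qquad c_5=\bar h^{-1}.$$
Then $c_1c_2c_3c_4c_5=\varrho_{-\mu}$.

Lift the five arcs to intervals $[0,\frac12]=I_5<I_4<\dots<I_1$ with gaps larger than $1$. Let $f_i$ be
the diffeomorphism of $\R$ supported in $I_i$ which induces $c_i$, and put $F=f_1\cdots f_5$. The $f_i$
commute, so $h=(f_1f_4)(f_2f_3)F^{-1}$. Now $f_4$ is conjugate to $f_1^{-1}$ by a fixed translation,
hence by a fixed element of $\Diff_c(\R)$. The same holds for $f_3$ and $f_2^{-1}$. So $f_1f_4$ and
$f_2f_3$ are commutators, and it remains to treat $F$.

Let $\tau(x)=x+1$, and put $H(x)=(\tau F)^k(x-k)$ for any $k\in\mathbb N$ with $k>x$. This defines a
diffeomorphism with $H\tau H^{-1}=\tau F$ and $H(x)=x$ for $x\le0$. A $\tau F$-orbit passes
$I_5,\dots,I_1$ in this order and meets each at most once. So for $x$ beyond a fixed point, $H$ is a
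lift of $c_1\cdots c_5$. By continuity in $w$ we have $H(x)=x-\mu$ there.

Choose a vector field which is positive on a bounded open interval $I$, zero elsewhere, and equal to
$\p_x$ near $[0,\max I_1]$. Let $\phi_s$ be its flow. The diffeomorphism $\Psi:\R\to I$,
$\Psi(s)=\phi_s(0)$, conjugates $\tau$ to $\phi_1$ and $F$ to $F$. The map $H'=\Psi H\Psi^{-1}$ equals
$\Id$ near the left end of $I$ and $\phi_{-\mu}$ near the right end. So it extends by the identity to
an element of $\Diff_c(\R)$. Finally $H'\phi_1H'^{-1}=\phi_1F$, that is, $F=[\phi_1^{-1},H']$.
\end{proof}

\begin{thm}\label{sandwich}
Let $N$ be any subgroup of $G$ normalized by $G_0$. Then there is a unique coarse ideal $\I$ with
$$G_\I^{\min}\subseteq N\subseteq G_\I.$$
If $N$ is closed in $G$, then it is an open subgroup of $G_\I$, and so a regular Lie group.
\end{thm}

\begin{proof}
Let $\I$ consist of the subsets of finite unions of sets $S(f,\ep)$ with $f\in N$ and $\ep>0$. It is a
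coarse ideal because translations normalize $N$. By construction $N\subseteq G_\I$.

We show $G^{\min}_\I\subseteq N$. Subdividing a path, it suffices to treat $h=\Id+u$ supported in some
$Q_S$ with $S\in\I$, where $u$ lies in a small $0$-neighbourhood. Enumerate the classes modulo $3\Z^n$.
Let $u_k=u\sum\varphi(\cdot-z)$, summed over the first $k$ classes. Then $h$ is the product of the maps
$(\Id+u_{k-1})^{-1}(\Id+u_k)$. Each is close to $\Id$ and is supported in disjoint cubes $Q_z$ indexed
by a set in $\I$. So we may assume
$$h=\Id+\sum_{z\in S}w_z(\cdot-z),$$
where $S\in\I$ lies in one class modulo $3\Z^n$, and $(w_z)$ is a bounded family in a closed convex
$0$-neighbourhood contained in $\mathcal V$.

Since $\mathcal D$ is a Montel space, the closure of $\{tw_z:0\le t\le1,\ z\in S\}$ is a compact subset
of $\mathcal V$. Its images under $a_i$ and $b_i$ are compact, so they are supported in one ball
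$B_\rho\supset Q_0$. Enlarge $\rho$ so that $B_\rho$ also supports isotopies from $\Id$ to the $a_i(0)$
and $b_i(0)$. Splitting $S$ and $h$ into finitely many parts, we may assume that $S\subseteq S(f,\ep)$
for one $f\in N$. Splitting again, we may assume that $S$ lies in one class modulo $L\Z^n$, where $L$
is as large as we wish in terms of $\rho$ and $f$.

Place the translates of $a_i(w_z)$ on the disjoint balls $z+B_\rho$, $z\in S$. By compactness this
gives $\mathbf a_i\in G$. Replacing $w_z$ by $tw_z$ and using uniform continuity, we see that
$\mathbf a_i\in G_0$. Define $\mathbf b_i\in G_0$ in the same way. Then
$h=\prod[\mathbf a_i,\mathbf b_i]$.

We now use the classical double commutator argument, see \cite{Epstein70}. For $z\in S$ choose
$x_z\in Q_z$ with $|f(x_z)-x_z|\ge\ep$. As $f$ is Lipschitz and $L$ is large, there is $\delta>0$ such
that $U=\bigcup_z(x_z+B_\delta)$ is disjoint from $f(U)$. Take $\theta\in C_c^\infty(B_{2\rho})$ equal
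to $1$ on $B_\rho$. The flow of $\sum_{z\in S}\theta(x-z)(x_z-x)$ at a large time is an element
$g\in G_0$ which maps each $z+B_\rho$ into $U$. So $a=g\mathbf a_ig^{-1}$ and $b=g\mathbf b_ig^{-1}$
are supported in $U$, and both commute with $fa^{-1}f^{-1}$. It follows that
$$[a,b]=[[a,f],b]\in N.$$
Hence $[\mathbf a_i,\mathbf b_i]\in N$ and $h\in N$.

For uniqueness, suppose $G^{\min}_\I\subseteq G_{\I'}$ and let $S\in\I$. For small $t>0$ the map
$\Id+t\sum_{z\in S}\varphi(\cdot-z)e_1$ lies in $G_\I^{\min}$ and moves each $z\in S$ by $t$. So
$S\in\I'$. Thus $\I\subseteq\I'$, and uniqueness follows by symmetry.

Finally, let $N$ be closed, and let $f=\Id+u\in G_\I$ with $u$ small in $C^1$. Put
$u_\ep=u\sum_{z\in S(f,\ep)}\varphi(\cdot-z)$. The path $\Id+tu_\ep$ shows that
$\Id+u_\ep\in G^{\min}_\I\subseteq N$. The $u_\ep$ are bounded in $\B^n$ and $|u-u_\ep|\le\ep$, so
$u_\ep\to u$ in $\B^n$ by interpolation. Hence $f\in N$, and $N$ is open in $G_\I$.
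\end{proof}

\begin{cor}\label{count}
The group $G_0$ is perfect. Its maximal normal subgroups are exactly the groups $G_0\cap G_\I$ for the
maximal proper coarse ideals $\I$; in particular they are regular Lie groups. The group $G$ has exactly
$2^{2^{\aleph_0}}$ closed normal subgroups.
\end{cor}

\begin{proof}
If $\Z^n\in\I$, then $G^{\min}_\I=G_0$. So a normal subgroup of $G_0$ is proper if and only if its
coarse ideal is proper. The commutator subgroup contains a $\Z^n$-periodic diffeomorphism other than
$\Id$, so it equals $G_0$. By \ref{sandwich}, $G_0\cap G_\I$ is the largest normal subgroup of $G_0$
with coarse ideal $\I$. This gives the second assertion.

Let $Z=\{2^ke_1:k\in\mathbb N\}$. For a free ultrafilter on $Z$, consider the coarse ideal generated by
the subsets of $Z$ which are not in the ultrafilter. Since $Z\cap(Z+z)$ is finite for $z\ne0$, this
ideal contains no member of the ultrafilter, and so determines it. There are $2^{2^{\aleph_0}}$ free
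ultrafilters on $Z$, and $G$ has only $2^{2^{\aleph_0}}$ subsets.
\end{proof}

\end{document}
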